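\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Critical pulse width in a population of oscillatory and excitable elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the shape of the pulse controls collective oscillations in the Ott-Antonsen equations for pulse-coupled oscillatory and excitable elements. For the rectified Poisson pulses, which connect the broad pulse $1+\cos\theta$ to the delta function, we classify every Hopf bifurcation by one inequality that is linear in the parameters. Our main result is that as the pulse narrows, supercritical Hopf bifurcations appear exactly when its full width at half maximum falls below one third of the cycle. For the broad pulse we prove that there is at most one periodic orbit and that it always repels. Stable oscillations do occur for $(1+\cos\theta)^n$ with $n\ge17$, for some symmetric pulses arbitrarily close to the broad one, and for every asymmetric pulse.
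\end{abstract}

\maketitle

\section{Introduction}

In 2016, O'Keeffe and Strogatz \cite{OS} found that the shape of a pulse can decide whether a population of oscillatory and excitable elements has a collective rhythm. They applied the Ott-Antonsen ansatz \cite{OA} to a variant of a model of Kuramoto, Shinomoto, and Sakaguchi \cite{KSS}, and drew stability diagrams for two pulses. With the broad pulse $1+\cos\theta$, the Hopf bifurcations they found were subcritical and the attractors were stationary. With the narrow pulse $\delta(\theta)$, they found supercritical Hopf bifurcations and persistent oscillations. They asked what critical width separates the two cases, and what happens when the peak of the pulse is moved.

Related questions have since been studied in other models. Gallego, Montbri\'o, and Paz\'o \cite{GMP} introduced the rectified Poisson pulses used below. For the Winfree model, they showed numerically that the shape of the pulse can change the criticality of the Hopf bifurcation. Pietras \cite{Pietras} showed that slightly skewed pulses readily generate oscillations among quadratic integrate-and-fire neurons. As far as we know, the questions in Ref.~\cite{OS} have remained open, and the absence of stable oscillations for the broad pulse has not been proved.

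Here we compute the critical width exactly, in a family that contains both pulses of Ref.~\cite{OS}. We also settle the long-term dynamics for the broad pulse, and treat shifted pulses. All the arguments are analytical.

\section{The model}

The phases obey
\begin{equation}
\dot\theta_i=\omega_i+\cos\theta_i+\frac KN\sum_{j=1}^NP(\theta_j),
\end{equation}
where the $\omega_i$ have a Lorentzian distribution with center $\mu$ and width $\gamma>0$. For $N\to\infty$, on the Ott-Antonsen manifold, the order parameter $Z=x+iy=re^{i\phi}$ satisfies \cite{OS}
\begin{equation}
\dot Z=(i\Omega-\gamma)Z+\frac i2(1+Z^2),\qquad \Omega=\mu+K\sigma(Z).
\label{Z}
\end{equation}
The activity $\sigma$ is the harmonic extension of $P$ to the unit disk. Everything below concerns Eq.~\eqref{Z} in $|Z|<1$. With $r=e^{-s}$ it reads
\begin{equation}
\dot s=\gamma-\sinh s\sin\phi,\qquad \dot\phi=\mu+K\sigma+\cosh s\cos\phi.
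\label{polar}
\end{equation}

We will need three elementary facts. First,
\begin{equation}
\frac{d}{dt}(1-r^2)=2\gamma r^2-y(1-r^2),
\label{disk}
\end{equation}
so solutions stay away from the unit circle as $t\to\infty$, and fixed points have $y>0$.

Second, let $Z_*(\xi)$ be the root of $Z^2+2\xi Z+1$ in the disk. The fixed points correspond to the real solutions of
\begin{equation}
\Omega=\mu+K\sigma\bigl(Z_*(\Omega+i\gamma)\bigr).
\label{self}
\end{equation}
For bounded $P$ the right side is bounded and analytic, so there are finitely many.

Third, the trace of the Jacobian $J$ at a fixed point is $K\sigma_\phi-2\cosh s\sin\phi$. A \emph{Hopf point} is a fixed point with zero trace and $\det J>0$. Near it we may use $(Z,K)$ as parameters, since Eq.~\eqref{polar} then gives $\gamma$ and $\mu$. The trace has the nonzero derivative $\sigma_\phi$ with respect to $K$, so the eigenvalues cross the axis transversally. By the Hopf theorem \cite{Kuz}, a stable cycle is born if the first Lyapunov coefficient $\ell_1$ is negative (the supercritical case), and an unstable one if $\ell_1>0$ (the subcritical case).

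The rectified Poisson pulses and their activities are \cite{GMP}
\begin{equation}
P_q(\theta)=\frac{(1-q)(1+\cos\theta)}{1-2q\cos\theta+q^2},\qquad
\sigma=\mathrm{Re}\,\frac{1+Z}{1-qZ},\qquad -1<q\le1 .
\end{equation}
Thus $P_0=1+\cos\theta$, and $P_1$ is understood as $2\pi\delta(\theta)$. The full width at half maximum is
\begin{equation}
W=2\arccos\frac{2q}{1+q^2},
\end{equation}
which decreases from $\pi$ to $0$ as the broad pulse turns into the narrow one.

\section{Results}

\subsection{Main results}

\textbf{Result 1 (broad pulse).} \emph{Let $P=1+\cos\theta$. For all $K$, $\mu$, and $\gamma>0$ there is at most one periodic orbit, and it is hyperbolic and repelling. Every other solution converges to a fixed point.}

\medskip
\textbf{Result 2 (critical width).} \emph{Let $P=P_q$. Every Hopf point has $K<0$, and there $\ell_1$ has the sign of}
\begin{equation}
\Theta=4q\mu-2(1-q)K-1-q^2 .
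\label{Theta}
\end{equation}
\emph{If $|q|\le2-\sqrt3$, every Hopf point is subcritical. If $|q|>2-\sqrt3$, supercritical Hopf points exist. Equivalently, they exist if and only if $W<2\pi/3$ or $W>4\pi/3$.}

\medskip
\textbf{Result 3 (other symmetric pulses).} \emph{Supercritical Hopf points exist for $P\propto(1+\cos\theta)^n$ with any integer $n\ge17$, and for $P=1+\cos\theta+j^{-3}\cos j\theta$ with any integer $j\ge4$.}

\medskip
\textbf{Result 4 (asymmetric pulses).} \emph{Let $P$ be bounded, with at least one nonzero sine coefficient. On an open set of parameters, the only fixed point is a source, every other solution approaches a periodic orbit, and at least one periodic orbit is asymptotically stable. If $\int P\sin\theta\,d\theta\ne0$, this occurs for both signs of $K$.}

\medskip
The rest of this section contains the proofs. Auxiliary symbols are local to each subsection.

\subsection{A test for criticality}

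We use a form of the classical expression for $\ell_1$ that requires no eigenvectors. Let $X$ be a planar analytic vector field with divergence $d$. At a Hopf point, define
\[
\langle f\rangle=-J_{12}f_{11}+2J_{11}f_{12}+J_{21}f_{22},
\]
where subscripts on $f$ denote partial derivatives. Then
\begin{equation}
\operatorname{sgn}\ell_1=\operatorname{sgn}(-J_{12}\mathcal S),\qquad
\mathcal S=\langle d\rangle\det J+(\nabla d\,J)\cdot\langle X\rangle .
\label{test}
\end{equation}

To see this, let $\Psi$ be a linear function with gradient $\nabla d\,J/\det J$. Since $J^2=-(\det J)I$, the function
\[
\mathcal D=e^{-\Psi}\operatorname{div}(e^\Psi X)=d+\nabla\Psi\cdot X
\]
vanishes at the fixed point along with its gradient, and $\langle\mathcal D\rangle=\mathcal S/\det J$. Follow an orbit of size $\varepsilon$ for one turn, and close it with a radial segment. To leading order it encloses an ellipse of the linearized flow, whose second moments are a positive multiple of
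\[
\operatorname{sgn}(-J_{12})\begin{pmatrix}-J_{12}&J_{11}\\ J_{11}&J_{21}\end{pmatrix}.
\]
So, up to $O(\varepsilon^5)$, the integral of $e^\Psi\mathcal D$ over the enclosed region is a positive multiple of $-J_{12}\mathcal S\,\varepsilon^4$. This integral equals the outward flux of $e^\Psi X$ through the segment, which to the same order is a positive multiple of $\ell_1\varepsilon^4$.

\subsection{Broad pulse}

With $\sigma=1+x$, the system is quadratic:
\begin{align}
\dot x&=-\gamma x-[\mu+K+(K+1)x]\,y,\nonumber\\
\dot y&=-\gamma y+[\mu+K+(K+1)x]\,x+\tfrac12(1-x^2-y^2).
\label{broad}
\end{align}
By the Poincar\'e-Bendixson theorem, an $\omega$-limit set is a fixed point, or is a periodic orbit, or contains a loop made of fixed points and connecting orbits.

The divergence of \eqref{broad} is $-2\gamma-(K+2)y$. By Eq.~\eqref{disk}, multiplying the field by $(1-r^2)^{-(K+2)}$ gives a divergence with the sign of
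\[
-2\gamma-2(K+2)\gamma r^2/(1-r^2).
\]
For $K\ge-2$ this is negative, so Dulac's criterion excludes cycles and loops. From now on $K<-2$.

\subsubsection{Reduction to a Li\'enard equation}

Passing to Li\'enard form is a classical device for quadratic systems \cite{Coppel}. Put
\[
\beta=-\frac1{K+1}\in(0,1),\qquad x_1=\beta(\mu+K),\qquad u=x-x_1 .
\]
Then $\dot u=-\gamma x+uy/\beta$, which equals $-\gamma x_1$ on the line $u=0$. If $x_1\neq0$, no $\omega$-limit set meets this line. If $x_1=0$, the line is invariant. The symmetry $(x,x_1)\mapsto(-x,-x_1)$ lets us restrict attention to $u>0$. There we eliminate $y=\beta(\dot u+\gamma x)/u$ and set $\eta=(2/\beta)u^{\beta/2}$, obtaining
\begin{equation}
\ddot\eta=f\dot\eta-g,\qquad f=\kappa\,\frac{u_*-u}{u},\qquad g=\frac{G(u)}u .
\label{lienard}
\end{equation}
Here $\kappa=\gamma(1+\beta)$, $u_*=x_1(1-\beta)/(1+\beta)$, and
\[
G=u^{1+\beta/2}\left[\frac{xu}{\beta^2}-\frac{1-x^2}{2\beta}+\frac{\gamma^2x}{u}+\frac{\beta\gamma^2x^2}{2u^2}\right],\qquad x=u+x_1 .
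\]

If $x_1<0$, then $f<0$ and there are no cycles or loops. If $x_1=0$, the energy $\dot\eta^2/2+\int_0^\eta g\,d\eta$ is continuous in $(u,y)$ up to $u=0$ and has derivative $-\kappa\dot\eta^2$. By LaSalle's principle, $\dot u=0$ on every $\omega$-limit set. The only complete orbits in the disk with this property are fixed points.

It remains to treat $x_1>0$. By the symmetry, all cycles of \eqref{broad} then lie in $u>0$.

\subsubsection{Location of cycles}

For $x_1>0$, the bracket in $G$ has positive coefficients of $u^{-2}$, $u^{-1}$, $u$, and $u^2$. Let $\lambda\ge0$ and $\bar u>0$. The terms of $G-\lambda(u-\bar u)$ have exponents
\[
\tfrac\beta2-1<0<\tfrac\beta2<1<1+\tfrac\beta2<2+\tfrac\beta2<3+\tfrac\beta2,
\]
and only the fourth and fifth coefficients can be negative. Descartes' rule of signs, which holds for real exponents, gives:

\smallskip
(D) \emph{$G-\lambda(u-\bar u)$ is positive for small and large $u$, and has at most two positive zeros, counted with multiplicity.}
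\smallskip

Let $Y=\dot\eta-\int f\,d\eta$, so that $\dot Y=-g$. If $G\ge0$, then $Y$ is monotone and there are no cycles or loops. Otherwise $G$ has two simple zeros $u_s<u_0$. The first is a saddle, and the second has $\det J>0$.

At a leftmost turning point of an orbit we have $g<0$, so $u_s<u<u_0$. Hence a loop must be homoclinic to the saddle and lie in $u\ge u_s$. The divergence $f$ must change sign inside it, so $u_*>u_s$ and the saddle has positive trace. Such a loop repels \cite{Kuz}, and cannot be approached as $t\to\infty$.

Now suppose there is a cycle, covering the range $u_-\le u\le u_+$. Then $u_s<u_-<u_0<u_+$. For each $\lambda>0$, the weight $e^{-\kappa Y/\lambda}$ turns the divergence into a positive multiple of
\begin{equation}
h=f+\frac\kappa\lambda g=\frac{\kappa}{\lambda u}\bigl[G-\lambda(u-u_*)\bigr].
\label{h}
\end{equation}
So both $f$ and $h$ must change sign on $(u_-,u_+)$. The first condition gives $u_-<u_*$. For $\lambda=G'(u_0)$, property (D) gives $G\ge\lambda(u-u_0)$, so $u_*\ge u_0$ would make $h\ge0$. Therefore
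\[
u_s<u_-<u_*<u_0,
\]
and $u_0$ is a sink.

The function $\Gamma=G/(u-u_*)$ runs from $0$ to $\infty$ on each of the intervals $(u_s,u_*)$ and $(u_0,\infty)$. By (D), it takes each positive value exactly once on each, so it is increasing on both. Thus $h$ has one zero $u_1$ in the first interval and one zero $u_2$ in the second. It is negative between them and positive elsewhere.

\subsubsection{Uniqueness and instability}

This step adapts the comparison of divergence integrals in Zhang's uniqueness theorem \cite{Zhang}. All cycles surround the sink. Let $L$ be the innermost one, and let $[u_-,u_+]$ be its range. Since $L$ bounds the basin of the sink, it repels on its inner side.

For $\lambda=\Gamma(u_-)$ we have $u_1=u_-$, and then $u_2<u_+$ because $h$ changes sign. Increasing $\lambda$ slightly gives $u_-<u_1<u_2<u_+$. Fix this $\lambda$.

Let $\Pi(v)$ be the return map on the half-line $u=u_1$, $\dot\eta=v>0$. Let $I(v)=\int h\,dt$ over one turn. We claim that $I'>0$ for orbits near $L$, and for orbits between $L$ and any larger cycle. Each such turn consists of four arcs.

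Two arcs cross the strip $u_1<u<u_2$, and each contributes $\int h\,d\eta/|\dot\eta|$. Here $h<0$, and $|\dot\eta|$ has a positive derivative with respect to $v$. These contributions therefore have positive derivatives.

The other two arcs lie outside the strip, where $g\ne0$. They are graphs over $Y$, and each contributes $\int|h/g|\,|dY|$. The integrand
\[
|h/g|=\kappa\,|1/\lambda-1/\Gamma|
\]
grows with distance from the strip. As $v$ increases, each arc moves away from the strip and its range of $Y$ expands. These contributions are nondecreasing, which proves the claim.

Since $\int g\,dt=v-\Pi$, the formula for the derivative of a return map gives
\[
\ln\Pi'=\ln\frac v\Pi+\int f\,dt=I+\ln\frac v\Pi-\frac\kappa\lambda(v-\Pi).
\]
In particular, $\ln\Pi'=I$ on every cycle. On $L$ we know that $\Pi'\ge1$. If $\Pi'=1$ there, differentiation gives $\Pi''=I'>0$, and $L$ would attract from the inside. Hence $I>0$ on $L$, and so on every larger cycle. But between two fixed points of $\Pi$ with $\Pi'>1$ there is one with $\Pi'\le1$. So $L$ is the only cycle, and Result 1 follows.

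\subsection{From broad to narrow pulses}

\subsubsection{The Hopf points}

Suppose first that $q\ne0$. Following the use of conformal variables in Refs.~\cite{MPR,GMP}, set
\[
w=R+iV=\frac{1+qZ}{1-qZ},\qquad c_\pm=\frac{1\pm q^2}{2q}.
\]
Then $\sigma=[(1+q)R-(1-q)]/2q$, and $\Omega+c_+=A\equiv a-2kR$, where
\begin{equation}
a=\mu-\frac{1-q}{2q}K+c_+,\qquad k=-\frac{1+q}{4q}K .
\label{ak}
\end{equation}
Equation \eqref{Z} becomes $\dot w=\frac12(iA-\gamma)(w^2-1)+i(c_+-c_-w)$. In terms of
\[
L=\tfrac12(R^2-V^2-1),\qquad M=RV,\qquad E=\tfrac12(R^2+V^2-1),
\]
its components and divergence are
\begin{align}
X_1&=-\gamma L-AM+c_-V,\nonumber\\
X_2&=-\gamma M+AL+c_+-c_-R,\label{RV}\\
d&=-2\gamma R-2aV+6kRV.\nonumber
\end{align}

At a fixed point $R>0$ and $V\ne0$. Put $g=\gamma/V$. Solving $d=0$, $X_1=0$, and $X_2=0$ in turn gives
\begin{equation}
a=(3k-g)R,\qquad c_-=kR^2-g(E+1),\qquad c_+=[k(E+1)-g]R,
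\label{hopf}
\end{equation}
and $A=(k-g)R$. With $D=|1-qZ|^2$ we have
\[
R=\frac{1-q^2r^2}D,\qquad V=\frac{2qy}D,\qquad E+1=\frac{1+q^2r^2}D .
\]
The last two equations in \eqref{hopf} then give
\begin{equation}
g=\frac{(1-r^2)D}{4qr^2},\qquad kR=\frac{(1+r^2)D}{4qr^2}.
\label{gk}
\end{equation}
So $g$ and $k$ have the sign of $q$, and $K<0$. Conversely, every $Z$ in the upper half of the disk is a fixed point of zero trace for exactly one $(K,\gamma,\mu)$. The Jacobian there is
\begin{equation}
J=\begin{pmatrix}kM&gE\\-gE-2kL&-kM\end{pmatrix},\qquad
\det J=gE(gE+2kL)-k^2M^2 .
\label{J}
\end{equation}

\subsubsection{The Lyapunov coefficient}

From Eq.~\eqref{J}, $\langle f\rangle=-gE(f_{RR}+f_{VV})+2k(Mf_{RV}-Lf_{VV})$. Differentiating \eqref{RV} and then using \eqref{hopf}, we find
\begin{align*}
\langle X_1\rangle&=2kV\,[kR^2+g(1-E)],\\
\langle X_2\rangle&=2kR\,[gE+k(E+V^2)],\\
\langle d\rangle&=12k^2M,\qquad \nabla d=\bigl(2(3k-g)V,\;2gR\bigr).
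\end{align*}
Substitution into \eqref{test} yields
\begin{align*}
\frac{\mathcal S}{4kM}=3k\det J&+[k(3k-g)V^2-g(gE+2kL)]\,[kR^2+g(1-E)]\\
&+g\,[(3k-g)E-kR^2]\,[gE+k(E+V^2)].
\end{align*}
Now use $R^2=E+L+1$, $V^2=E-L$, and $M^2=R^2V^2$. The coefficients of $k^3$, $gk^2$, $g^2k$, and $g^3$ reduce to
\[
0,\qquad 3L(E-1),\qquad 3E(E-1)-L,\qquad -E .
\]
The right side therefore factors as $-g(gE+kL)[g+3k(1-E)]$. Since $gM=\gamma R$,
\begin{equation}
-J_{12}\mathcal S=4k^2\gamma R\;gE(gE+kL)\left[\frac gk+3(1-E)\right].
\label{factor}
\end{equation}
By Eq.~\eqref{J}, $gE(gE+kL)\ge\frac12\det J>0$. So $\ell_1$ has the sign of the last bracket.

We can evaluate this bracket in two ways. Equations \eqref{hopf} and \eqref{ak} give
\[
kR\left[\frac gk+3(1-E)\right]=2a-3c_+=\frac{\Theta}{2q}.
\]
As $qk>0$, this proves the sign rule \eqref{Theta}. On the other hand, Eq.~\eqref{gk} gives
\begin{equation}
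D\left[\frac gk+3(1-E)\right]=\frac{(1-r^2)(1-q^2r^2)}{1+r^2}+3(1-4qx+q^2r^2).
\label{bracket}
\end{equation}

These conclusions extend to $q=0$. In the coordinate $(w-1)/2q=Z/(1-qZ)$, which is regular there, the quantity \eqref{factor} is multiplied by $4q^2$. Let $q\to0$ with $Z$ fixed. Then $qk$, $gE$, and $kL$ converge, and the factor multiplying the bracket has a positive limit.

\subsubsection{The critical width}

If $|q|\le2-\sqrt3$, then $\rho=|q|r<2-\sqrt3$, so
\[
1-4qx+q^2r^2\ge1-4\rho+\rho^2>0 .
\]
By Eq.~\eqref{bracket}, every Hopf point is subcritical.

If $|q|>2-\sqrt3$, the right side of \eqref{bracket} tends to $3(1-4|q|+q^2)<0$ as $Z\to\operatorname{sgn}q$. Choose a real $Z\neq0$ in the disk at which it is negative. There $M=0$ and $E=L\ne0$, so the expression \eqref{J} for $\det J$ equals $E^2g(g+2k)>0$. Both strict inequalities survive when $Z$ is moved slightly into $y>0$, and this gives a supercritical Hopf point. Finally, $q=\pm(2-\sqrt3)$ corresponds to $\cos(W/2)=\pm\frac12$. This completes the proof of Result 2.

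\subsubsection{Narrow pulse}

For the delta function, $\Theta=4\mu-2$. Hopf bifurcations are therefore supercritical for $\mu<1/2$ and subcritical for $\mu>1/2$, whatever the values of $K$ and $\gamma$. This confirms the finding of Ref.~\cite{OS} at $\mu=0$, but corrects the statement there that the Hopf curves at large $\mu$ are also supercritical.

Both cases occur. As $\phi\to0$, Eqs.~\eqref{ak}--\eqref{gk} give Hopf points with $\mu\to2\cosh^2s-3\cosh s$, which takes every value above $-1$. For $\mu=0$ this limit has $K=-3/(2\sqrt5)$. In the normalization of Ref.~\cite{OS} that is $-3\pi/\sqrt5\approx-4.21$, close to the value $-4.15$ at which oscillations were observed.

\subsection{Other symmetric pulses}

\subsubsection{A general criterion}

For $P=\sum_kp_k\cos k\theta$, define $m_j(s)=\sum_{k\ge1}k^jp_ke^{-ks}$ and
\[
\chi=\frac{m_2}{m_1},\qquad A=\frac{m_3}{m_1},\qquad B=\frac{m_4}{m_2},\qquad T=\chi\tanh s .
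\]
We show that \emph{supercritical Hopf points exist if, for some $s>0$, we have $m_1,m_2>0$ and}
\begin{equation}
\Lambda\equiv(T+3)(T+A)-(T+2)(B-1)<0 .
\label{Lambda}
\end{equation}

Write $S=\sinh s$, $C=\cosh s$, and $u(s)=C+K\sum_kp_ke^{-ks}$. Both components of \eqref{polar} are harmonic in $(s,\phi)$. Expanding in $\phi$,
\begin{align*}
X_2&=\mu+u-\tfrac12u''\phi^2+\tfrac1{24}u''''\phi^4+\cdots,\\
d&=-(C+u'')\phi+\tfrac16(C+u'''')\phi^3+\cdots .
\end{align*}
For small $\phi>0$, choose $\gamma$, $\mu$, and $K$ so that $(s,\phi)$ is a fixed point of zero trace. Then $C+u''=O(\phi^2)$, and to leading order $K=-2C/m_2$. Hence
\[
u'=\frac C\chi(T+2),\quad u'-S=\frac{2C}\chi,\quad S+u'''=\frac{2C}\chi(T+A),\quad C+u''''=-2C(B-1).
\]
To the same order, $J_{11}=-C\phi$, $J_{12}=-S$, and $J_{21}=u'$. So $\det J=Su'>0$, and we have a Hopf point. The leading terms in the test \eqref{test} are
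\begin{gather*}
\langle d\rangle=\phi\,[(u'-S)(C+u'''')+2C(S+u''')],\\
\langle X\rangle=\bigl(O(\phi),\,C(u'-S)\bigr),\qquad
\nabla d\,J=\bigl(O(\phi^2),\,\phi S(S+u''')\bigr).
\end{gather*}
They combine to give $\mathcal S=4SC^3\chi^{-2}\Lambda\phi+O(\phi^3)$, which proves the criterion.

For $P=1+\cos\theta+j^{-3}\cos j\theta$, let $s\to0$. Then $T\to0$, $A\to2/(1+j^{-2})<2$, and $B\to j$. So $\Lambda<0$ for small $s$ when $j\ge4$. These pulses are unimodal, because $|\sin j\theta|\le j|\sin\theta|$, and they are positive for even $j$.

\subsubsection{Powers of the broad pulse}

Now take $P\propto(1+\cos\theta)^n$, the family suggested in Ref.~\cite{OS}. Put $\nu=n-1\ge16$, $\tau=\tanh(s/2)$, and $\zeta=\tau\chi$. The coefficients obey $(n+k+1)p_{k+1}=(n-k)p_k$ for $k\ge1$. Comparing powers of $e^{-s}$ shows that $m_3=nm_1-\nu\tau m_2$. Together with $m_j'=-m_{j+1}$, this gives
\begin{equation}
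A=1+\nu(1-\zeta),\qquad \chi'=\chi^2-A,\qquad
B-1=\nu\left[\frac32-\tau^2\Bigl(\frac12+\frac A\zeta\Bigr)\right].
\label{AS}
\end{equation}
Since $A\ge1$, we have $\zeta\le1$. Also $\zeta\to0$ as $s\to0$, and $\zeta\to1$ as $s\to\infty$. Let $s_1$ be the largest $s$ at which $\zeta=3/8$. We will show that $\Lambda(s_1)<0$.

To bound $\chi$ from below, define
\[
\Phi=c\chi^2-A-\tfrac14,\qquad c=1+\frac5D,\qquad D=18-8\zeta .
\]
Note that $\Phi\to1/4$ as $s\to\infty$. At a zero of $\Phi$, Eq.~\eqref{AS} gives
\[
\chi'=\frac14-\frac{5\chi^2}D,\qquad
\frac{\zeta'}\chi=\frac{9(1-\zeta)}D+\frac{\zeta(1-2\zeta)}{4\chi^2}.
\]
With $c_\zeta=40/D^2$, it follows that
\[
\frac{\Phi'}\chi=\frac12-\frac{A+9}D+\frac{360(1-\zeta)}{D(D+5)}\,\frac{A+1/4}D
+\frac{\zeta(1-2\zeta)}4\Bigl(\frac\nu{\chi^2}+c_\zeta\Bigr).
\]
Suppose $\zeta\ge3/8$, so that $D\le15$. Since $D(D+5)-360(1-\zeta)=54+32\zeta+64\zeta^2>0$, the first three terms sum to less than $\frac12-\frac{35}{4D}\le-\frac1{12}$. The last term is nonpositive for $\zeta\ge1/2$. For $3/8\le\zeta\le1/2$ we have $\nu/\chi^2<c/(1-\zeta)\le19/7$ and $c_\zeta\le10/49$, so that term is less than $9/128<1/12$.

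Thus $\Phi'<0$ at every zero in $[s_1,\infty)$. Since $\Phi$ is eventually positive, there are no such zeros, and $\Phi(s_1)>0$.

At $s_1$ we have $c=4/3$ and $A=1+5\nu/8$. The inequality $\Phi>0$ becomes
\[
\tau^2<\frac3{10(\nu+2)}\le\frac1{60}.
\]
Equation \eqref{AS} then gives $B-1>\nu+\nu/[20(\nu+2)]\ge\nu+2/45$. Moreover, $T=2\zeta/(1+\tau^2)$ lies between $0.7$ and $0.75$. Hence
\[
\Lambda<(T+3)\Bigl(T+1+\frac{5\nu}8\Bigr)-(T+2)\Bigl(\nu+\frac2{45}\Bigr).
\]
For fixed $T$ the right side decreases with $\nu$. At $\nu=16$ it equals $(1-T)^2-\frac2{45}(T+2)$, which is less than $0.09-0.12<0$. This completes the proof of Result 3.

\subsection{Shifted pulses}

Let $b_k$ be the sine coefficients of $P$. On the real diameter of the disk,
\[
\sigma_\phi=Q(x)\equiv\sum_kkb_kx^k .
\]
Choose $x_0\in(-1,1)$ with $Q(x_0)\ne0$, and put $\mu=-(x_0+1/x_0)/2$. Then $|\mu|>1$ and $Z_*(\mu)=x_0$. The function $Z_*$ is analytic near $\mu$ and real on the real axis there.

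Every solution of \eqref{self} satisfies $|\Omega-\mu|\le|K|\sup|P|$. For small $|K|$, the right side of \eqref{self} is a contraction on this interval, uniformly for small $\gamma\ge0$. So the fixed point is unique and continuous in the parameters. At $\gamma=0$ it is a real point $x$ near $x_0$, with trace $KQ(x)$ and determinant close to $\mu^2-1>0$. Give $K$ the sign of $Q(x_0)$. The fixed point is then a source for all sufficiently small $\gamma>0$, and this persists under small changes of the parameters.

By Eq.~\eqref{disk} and the Poincar\'e-Bendixson theorem, every other solution approaches a periodic orbit. These orbits are nested around the source, and by analyticity there are finitely many. The innermost attracts from the inside and the outermost from the outside, so at least one attracts from both sides. If $b_1\ne0$, then $Q$ takes both signs, and either sign of $K$ can be used. This proves Result 4.

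Combining Results 1 and 4, we find that \emph{the pulse $1+\cos(\theta-\theta_0)$ supports stable oscillations if and only if $\sin\theta_0\ne0$.} The case $\theta_0=\pi$ reduces to the broad pulse by reversing $K$ and shifting $\mu$.

\section{Conclusion}

Along the rectified Poisson family, the subcritical and supercritical regimes of Ref.~\cite{OS} are separated at $q=2-\sqrt3$, where the width of the pulse is one third of the cycle. The criticality of each Hopf bifurcation can be read off from Eq.~\eqref{Theta}. For the broad pulse, stable oscillations of any amplitude are impossible.

The critical width depends on the family of pulses. Adding $\frac1{64}\cos4\theta$ to the broad pulse hardly changes its width, yet it produces stable oscillations. So does an arbitrarily small shift of the peak, even with excitatory coupling.

Two questions remain. For $0<|q|\le2-\sqrt3$ we have shown that no stable cycle is born in a Hopf bifurcation. We have not excluded stable cycles that arise through global bifurcations, as we did for $q=0$. For the pulses $(1+\cos\theta)^n$, we have excluded stable oscillations at $n=1$ and established them for $n\ge17$, but the cases $2\le n\le16$ are undecided.

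\end{document}
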